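\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cY{{\mathcal Y}}
\def\hG{\widehat{\Gamma}}
\def\hX{\widehat{X}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}
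\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Odd-dimensional intersections of two quadrics have nef diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C25, 14C30, 14F10, 14J45, 14M10.}
\keywords{Nef diagonal, Intersections of two quadrics, Hodge modules}

\begin{abstract}
We prove that every smooth complex complete intersection of two quadrics of odd dimension has nef diagonal. This answers a question of Suzuki and Watanabe in all dimensions, and completes the classification of complete intersections and del Pezzo varieties with nef diagonal.
\end{abstract}

\maketitle

\section{Introduction}

The tangent bundle of a smooth projective variety $X$ is the normal bundle of the diagonal $\Delta_X\subset X\times X$. This led B. Lehmann and J. C. Ottem \cite{LO} to study varieties whose diagonal is nef, that is, meets every subvariety of complementary dimension non-negatively. There are two familiar sources of examples. One is a nef tangent bundle, as on a homogeneous variety. The other is a cohomology ring so small that $[\Delta_X]$ is a positive combination of products of nef divisors, as on a fake projective space.

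T. Suzuki and K. Watanabe \cite{SW} decided the nefness of the diagonal for all complete intersections and all del Pezzo varieties, apart from one infinite series: the odd-dimensional intersections of two quadrics. In dimension at least three, these have non-zero odd cohomology and their tangent bundle is not nef. They are also a borderline case, since $\deg\Delta_X^2=0$. Whether their diagonal is nef is \cite[Question~3.11]{SW}; the case of threefolds appears already in \cite[Section~8.1]{LO}. We answer this question.

\begin{theorem}[Theorem~\ref{thm:main}]\label{MT}
Let $X$ be a smooth complex complete intersection of two quadrics of odd dimension. Then $\Delta_X$ is nef.
\end{theorem}

No generality assumption is made on $X$. Hence the necessary conditions of \cite[Theorem~1.1]{SW} are also sufficient.

\begin{theorem}[Section~\ref{sec:class}]\label{MT2}
Let $X$ be a smooth complex projective variety.
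\begin{enumerate}
\item Suppose that $X$ is a complete intersection. Then $\Delta_X$ is nef if and only if $X$ is isomorphic to a projective space, a quadric, or an odd-dimensional intersection of two quadrics.
\item Suppose that $X$ is a del Pezzo variety of dimension at least three. Then $\Delta_X$ is nef if and only if $X$ is an odd-dimensional intersection of two quadrics, $G(2,\C^5)$, a three-dimensional linear section of $G(2,\C^5)\subset\P^9$, $(\P^1)^3$, $\P^2\times\P^2$, or $\P(T_{\P^2})$.
\end{enumerate}
\end{theorem}

We also obtain a sharp bound for the trace of an effective correspondence on the odd cohomology (Corollary~\ref{cor:trace}).

The idea is to move the diagonal as a section of a Hodge module. A natural family of bilinear divisors in $X\times X$ carries a Hodge class which, like the diagonal, does not distinguish between the two pull-backs of a class on $X$ (Section~\ref{sec:quadrics}). Composing these divisors, we obtain a family of Hodge modules with many parameters. A system of second order differential equations shows that, on a finite cover of $X\times X$, its general member is transverse to any given subvariety (Section~\ref{sec:moving}). The intersection number with that subvariety is then the square of a primitive Hodge class, and the Hodge--Riemann relations give its sign (Section~\ref{sec:criterion}).

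The Hodge--Riemann relations were used to produce nef classes on $X\times X$ in \cite{LO}, following ideas of C. Voisin and L. Fu. Our differential operators are those of the Gaudin model, and their separation in elliptic coordinates is classical \cite{Sk,KKM}. The symmetric tensors on $X$ and the associated integrable system are studied in \cite{BEHLV}. The iterated Radon transforms below are modelled on Hecke operators, in the spirit of the relation between separation of variables and Drinfeld's construction explained in \cite{Fr}.

\section{Preliminaries}

All varieties are defined over $\C$. A class in $H^{2n}(M,\Q)$, with $M$ smooth and projective, is {\it nef} if it has non-negative degree on every $n$-dimensional subvariety. A {\it general} point is a point of a suitable dense Zariski open set.

\subsection{Hodge modules}

We use M. Saito's algebraic mixed Hodge modules \cite{Sa1,Sa2}. Functors between their derived categories are understood to be derived, and a {\it Hodge module} is a pure polarizable one. For a complex $K$ on $Y$, the hypercohomology $H^*(Y,K)$ is a module over $H^*(Y)$, functorially in $K$. We write $H^*(Z,K)$ for the cohomology of the restriction to $Z\subset Y$, and $K_\theta$ for the restriction to a fiber over a point $\theta$. The characteristic variety is denoted by $\Ch(K)$. Tate twists are omitted when only the underlying sheaves matter.

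We need the following results from \cite[Section~5]{Sa1} and \cite[Sections~2 and~4]{Sa2}; for (H4), see also \cite{Sch}.

\begin{enumerate}
\item[(H1)] Complexes of weight $\le0$ are stable under pull-back, tensor product and proper direct image. Those of weight $\ge0$ are stable under $i^!$. We have $\Hom(A,B)=0$ if $A$ has weight $\le 0$ and $B$ has weight $\ge1$.
\item[(H2)] Purity is preserved by smooth pull-back, proper direct image and intermediate extension. A pure complex is a direct sum of shifts of simple Hodge modules. The perverse sheaf and the $\cD$-module underlying a Hodge module are semisimple.
\item[(H3)] Let $K$ be a polarized Hodge module on a projective variety $Y$, and $L$ an ample class. The induced pairing between $H^i(Y,K)$ and $H^{-i}(Y,K)$ is perfect, and it polarizes the kernel of $L:H^0(Y,K)\to H^2(Y,K)$.
\item[(H4)] Let $\varphi:Z\to Y$ be a morphism of smooth varieties and $K$ a polarized Hodge module on $Y$. Suppose that $\varphi$ is {\it non-characteristic}, that is, no non-zero covector in $\Ch(K)$ pulls back to zero. Then $\varphi^*K$ is pure of the same weight, and $\varphi^*K[\dim Z-\dim Y]$ is a Hodge module. It is polarized by the pulled back pairing, up to a sign depending only on the weight and the dimensions.
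\end{enumerate}
If $Y=M\times T$ with $M$ projective, then (H4) applies to a general fiber $M\times\{\theta\}$, by generic smoothness on the strata of a Whitney stratification.

\begin{lemma}\label{lem:extend}
Let $P$ and $K$ be complexes on $Y$, with $P$ of weight $\le0$ and $K$ pure of weight $0$. Every morphism $P|_U\to K|_U$ on an open set $U$ extends to $Y$.
\end{lemma}

\begin{proof}
Let $i$ be the inclusion of $Y\setminus U$. The obstruction lies in $\Hom(i^*P,i^!K[1])$, which vanishes by (H1).
\end{proof}

\begin{definition}
A {\it generalized cycle} of codimension $n$ on a smooth variety $Y$ is a pair $(K,e)$, where $K$ is pure of weight $0$, $K[\dim Y-n]$ is a Hodge module, and $e:\Q_Y\to K$ is a morphism of complexes of mixed Hodge modules. We also write $e$ for the induced element of $H^0(Y,K)$. A choice of polarization gives a pairing $S:K\otimes K\to\Q_Y[2n]$, and we put
$$\cl(K,e):=S(e,e)\in H^{2n}(Y,\Q).$$
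\end{definition}

The basic example is $(\Q_W,1)$, for a smooth subvariety $W$ of codimension $n$.

\subsection{$\cD$-modules and the Radon transform}

Our reference for algebraic $\cD$-modules is \cite{HTT}. For a holonomic module $\cM$ and a quasi-coherent module $\cN$, we write $\cM\prec\cN$ if every composition factor of $\cM$ is a subquotient of $\cN$. This relation is preserved by smooth pull-back, direct image under a closed embedding, and Fourier transform, because these functors are exact. If $\cN$ is coherent, it implies $\Ch(\cM)\subset\Ch(\cN)$.

\begin{lemma}\label{lem:prec}
Let $j:U\to Y$ be an open embedding. If $\cM|_U\prec\cN|_U$ and no composition factor of $\cM$ is supported in $Y\setminus U$, then $\cM\prec\cN$.
\end{lemma}

\begin{proof}
Let $\cS$ be a composition factor of $\cM$. Then $\cS|_U$ is simple, so it is a quotient of some $\cN'\subset\cN|_U$. Let $\cN''\subset\cN$ consist of the sections whose restriction to $U$ lies in $\cN'$. The image of $\cN''$ in the underived direct image $j_*(\cS|_U)$ meets the simple submodule $\cS$ non-trivially, and hence contains it.
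\end{proof}

Let $V=\C^N$ carry the form $\langle x,\xi\rangle=\sum x_i\xi_i$, and let $\P$ be the space of lines in $V$. Let $B$ be a smooth variety. Denote by $p_1,p_2$ the two projections from $B\times\{\langle x,\xi\rangle=0\}\subset B\times\P\times\P$ to $B\times \P$. The {\it Radon transform} is
$$\Rad:=p_{2*}p_1^*[N-2].$$
Let $\pi:B\times(V\setminus0)\to B\times\P$ be the projection, and $\mathbf F$ the Fourier transform of $\cD$-modules along $V$. We call a module on $B\times\P$ {\it constant} if it is pulled back from $B$.

\begin{proposition}[{\cite{Br}, \cite{DE}}]\label{prop:radon}
Let $\cM$ be a holonomic module on $B\times\P$, and $\cR$ a non-constant composition factor of the $i$-th cohomology module of $\Rad(\cM)$. Then $i=0$, and $\pi^*\cR$ is the restriction of $\mathbf F(\cE)$, where $\cE$ is the intermediate extension to $B\times V$ of a composition factor of $\pi^*\cM$.
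\end{proposition}

\begin{proof}
Pull $\cM$ back to the product of $B$ with the blow-up of $V$ at the origin, and push it down to $B\times V$. This gives a holonomic complex $\widetilde\cM$ extending $\pi^*\cM$. The comparison theorem of \cite{Br,DE} states that $\mathbf F(\widetilde\cM)$ restricts to $\pi^*\Rad(\cM)$. It is an isomorphism of integral kernels, so the factor $B$ plays no role. Now $\mathbf F$ is an exact equivalence, and it takes modules supported on $B\times\{0\}$ to modules pulled back from $B$. All other composition factors of the cohomology of $\widetilde\cM$ lie in degree $0$ and are of the form $\cE$.
\end{proof}

\section{A criterion for nefness}\label{sec:criterion}

Let $M_1,M_2$ be smooth projective varieties of dimension $n$, and $M=M_1\times M_2$. Let $h_1,h_2\in H^2(M)$ be pull-backs of ample classes on the two factors. Let $T$ be a smooth projective variety and $\Sigma\subset T$ a closed subset of dimension $s\ge 0$.

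\begin{theorem}\label{thm:criterion}
Assume $\dim T\ge n+s$. Let $(K,e)$ be a generalized cycle of codimension $n$ on $M\times T$ with the following properties.
\begin{enumerate}
\item Over $M\times(T\setminus\Sigma)$, every covector in $\Ch(K)$ whose $T$-component vanishes is zero.
\item For general $\theta\in T$, we have $(h_1-h_2)e_\theta=0$ in $H^2(M,K_\theta)$.
\item For general $(y,\theta)\in M_2\times T$, the restriction of the class $e$ to $M_1\times\{(y,\theta)\}$ is non-zero.
\end{enumerate}
Let $\zeta\in H^{2n}(M,\Q)$ be the restriction of $\cl(K,e)$ to a fiber. Then $\zeta$ has non-zero degree on $M_1\times\{y\}$, and one of $\pm\zeta$ is nef.
\end{theorem}

\begin{proof}
Let $\varphi:Z\to M$ be a morphism from a smooth projective variety of dimension $n$, and $L$ an ample class on $Z$. Put $K_Z=(\varphi\times\id)^*K$ and $T^\circ=T\setminus\Sigma$. By (1), $\varphi\times\id$ is non-characteristic over $T^\circ$. By (H4), $K_Z$ is pure over $T^\circ$, and for general $\theta$ the complex $\varphi^*K_\theta$ is a Hodge module of weight $0$. It is polarized by $\pm\varphi^*S$, with a sign independent of $Z$. The class $e_Z=\varphi^*e_\theta$ in $H^0(Z,\varphi^*K_\theta)$ is rational of type $(0,0)$, and its square is $\deg\varphi^*\zeta$. We claim that
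\begin{equation}\label{eq:prim}
Le_Z=0\quad\text{for general }\theta.
\end{equation}
Granting this, (H3) shows that $\deg\varphi^*\zeta$ vanishes only if $e_Z=0$, and otherwise has a sign independent of $Z$. The theorem follows by taking for $Z$ the resolutions of $n$-dimensional subvarieties of $M$, including $M_1\times\{y\}$ for general $y$.

\smallskip
{\it Step 1: reduction to classes on $Z\times T$.}
On a dense open subset of $T^\circ$, the groups $H^{2}(Z,\varphi^*K_\theta)$ and $H^{-2}(Z,\varphi^*K_\theta)$ form dual semisimple local systems. The class $Le_Z$ is monodromy invariant. So it suffices to show that it is orthogonal to every invariant class $v\in H^{-2}(Z,\varphi^*K_\theta)$. By (H2), applied to the projection to $T^\circ$, such a class comes from $H^{-2}(Z\times T^\circ,K_Z)$.

The pull-back of $K[2n+\dim T]$ to $Z\times M\times T$ is perverse, and the graph of $\varphi$ is locally defined by $2n$ equations. Hence $K_Z[\dim T]$ lies in ${}^pD^{\ge0}$, and so does its $!$-restriction to $Z\times\Sigma$. Since $\dim(Z\times\Sigma)=n+s$, we get
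$$H^j_{Z\times\Sigma}(Z\times T,K_Z)=0\quad\text{for }j<\dim T-n-s.$$
This includes $j=-1$. Thus $v$ comes from
$$H^{-2}(Z\times T,K_Z)=H^{-2}(Z,\varphi^*P),\qquad P:=\pr_{M*}K.$$

\smallskip
{\it Step 2: the summands of $P$ in low degree.}
By (H2), we can write $P[n+\dim T]=\bigoplus_iP_i[-i]$ with $P_i$ semisimple perverse sheaves. Let $t$ be a local holomorphic function on $M$ without critical points. By (1), the vanishing cycles of $K[n+\dim T]$ along $t$ form a perverse sheaf supported in $M\times\Sigma$. Its direct image on $M$ has perverse degrees in $[-s,s]$ by \cite[4.2.4]{BBD}. Vanishing cycles are $t$-exact and commute with proper direct images. Therefore, for $i<-s$, the sheaf $P_i$ has no vanishing cycles along any such function. By \cite[Proposition~8.6.4]{KS}, it follows that $P_i[-2n]$ is a local system for $i<-s$.

The $i$-th summand of $P$ is $(P_i[-2n])[-k]$, with $k=i+\dim T-n$. Its cohomology sheaves lie in degrees $\ge k$. So it contributes to $H^{-2}(Z,\varphi^*P)$ only if $k\le-2$, and then $i<-s$. By linearity, we may assume that $v$ lies in the image of $H^{-2}(Z,\varphi^*\mathbb L[-k])$ under a morphism
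$$\mathbb L[-k]\longrightarrow P\longrightarrow K_\theta$$
defined on $M$, where $\mathbb L$ is a semisimple local system and $k\le-2$.

\smallskip
{\it Step 3: hard Lefschetz for $h_1-h_2$.}
Composing this morphism with $S(\,\cdot\,,e_\theta):K_\theta\to\Q_M[2n]$ gives a class
$$\omega\in H^{2n+k}(M,\mathbb L^\vee).$$
It is killed by $h_1-h_2$, by (2). Now $\mathbb L^\vee\otimes\C$ is a direct sum of exterior products of irreducible local systems $\mathbb L_j$ on $M_j$. The operators $h_1$ and $-h_2$ satisfy the hard Lefschetz theorem on $H^*(M_1,\mathbb L_1)$ and $H^*(M_2,\mathbb L_2)$ respectively \cite[Section~2]{Si}. Taking the tensor product of the two $\mathfrak{sl}_2$-representations, we see that $h_1-h_2$ is injective on $H^j(M,\mathbb L^\vee)$ for $j<2n$. Hence $\omega=0$. It follows that $S(v,e_Z)=0$ in $H^{2n-2}(Z)$, so $v$ is orthogonal to $Le_Z$. This proves \eqref{eq:prim}.
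\end{proof}

\section{Intersections of two quadrics}\label{sec:quadrics}

In this section and the next, we fix $g\ge2$ and put
$$N=2g+2,\qquad n=2g-1,\qquad d=2g-2.$$
Let $X\subset\P$ be a smooth $n$-dimensional intersection of two quadrics. By \cite{R}, we may assume that it is defined by
$$q_0=\sum x_i^2,\qquad q_1=\sum\lambda_ix_i^2,$$
with distinct $\lambda_1,\dots,\lambda_N\in\C$. Its even rational cohomology is generated by the hyperplane class $h$. Its odd cohomology is $H^n(X,\C)=H^{g,g-1}\oplus H^{g-1,g}$, of dimension $2g$. For $\alpha\in H^*(X)$, we denote by $\alpha_1,\alpha_2$ the two pull-backs to $X\times X$. For $\xi\in\P$, we put $X_\xi=\{x\in X\mid\langle x,\xi\rangle=0\}$.

\subsection{Elliptic coordinates}

Vectors in $V$ are multiplied coordinatewise. Put $f(z)=\prod(z-\lambda_i)$, and choose $w\in V$ with $w_i^2=1/f'(\lambda_i)$. By the residue theorem,
\begin{equation}\label{eq:residue}
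\sum_iw_i^2\,p(\lambda_i)=0\quad\text{for every polynomial $p$ of degree}\le N-2.
\end{equation}
Let $\Gamma\subset\P$ be the set of points $a$ such that $(a_i^2)_i$ is a linear combination of $(1)_i$ and $(\lambda_i)_i$. It is a smooth connected curve, cut out by $N-2$ quadrics. There is a finite map $z:\Gamma\to\P^1$ such that $(a_i^2)_i$ is proportional to $(z(a)-\lambda_i)_i$ when $z(a)\ne\infty$. Note that $ax$ is isotropic for $a\in\Gamma$ and $x\in X$.

A point of $\Gamma$ has at most one zero coordinate, and a point of $X$ has at least three non-zero coordinates. Using \eqref{eq:residue}, we therefore get morphisms
\begin{align*}
\mu&:\Gamma^n\to X,& (a^{(1)},\dots,a^{(n)})&\mapsto wa^{(1)}\cdots a^{(n)},\\
\rho&:\Gamma^2\times X\to\P,& (a,b,y)&\mapsto aby.
\end{align*}
Both pull $\cO(1)$ back to an ample bundle. So they are finite, and they are surjective for dimension reasons.

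\begin{remark}\label{rem:coordinate}
The point $z=\infty$ plays no special role. Given $z_0\in\C$ different from the $\lambda_i$, choose $c\in V$ with $c_i^2=z_0-\lambda_i$, and put $\lambda_i'=c_i^{-2}$. Consider the substitutions $x\mapsto cx$ on $X$, $a\mapsto c^{-1}a$ on $\Gamma$, and $\xi\mapsto c^{-1}\xi$ on the target of $\rho$. They preserve $\langle x,\xi\rangle$, and identify $X,\Gamma,\mu,\rho$ with the objects attached to $\lambda'$, with $w'$ proportional to $c^{N-2}w$. The new coordinate is $z'=1/(z_0-z)$.
\end{remark}

\subsection{A Hodge class on bilinear divisors}

An oriented complex orthogonal bundle $F$ of even rank $m$ has an Euler class $\varepsilon(F)$ in $H^m$, defined by reducing the structure group to the compact group $SO(m)$. It changes sign with the orientation, and $\varepsilon(F)^2=\pm c_m(F)$. For an isotropic line subbundle $\Lambda\subset F$, we have
\begin{equation}\label{eq:euler}
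\varepsilon(F)=\pm c_1(\Lambda)\,\varepsilon(\Lambda^\perp/\Lambda).
\end{equation}
Let $OG$ be the variety of two-dimensional isotropic subspaces of $V$, with tautological bundle $\Pi$. An orientation of $V$ orients $\Pi^\perp/\Pi$, and we put
$$\varepsilon=\varepsilon(\Pi^\perp/\Pi)\in H^d(OG,\Q).$$
This class is algebraic, since $OG$ is rational homogeneous.

Consider the divisor
$$\cY=\{(x,y,a,b)\mid\langle x,aby\rangle=0\}\subset X\times X\times\Gamma^2.$$
It is the pull-back by $\rho$ of the universal hyperplane section of $X$. Hence it is smooth above the \'etale locus of $\rho$. It is flat over $\Gamma^2\times X$ with smooth connected general fiber. So it is integral, and so is its fiber over a general $(a,b)$. There are two rational maps $\cY\dashrightarrow OG$, namely
$$\ell_1=\operatorname{span}(ax,by),\qquad\ell_2=\operatorname{span}(bx,ay).$$
Take a resolution $\sigma:\widetilde\cY\to\cY$ on which both are morphisms, and put $\varepsilon_j=\ell_j^*\varepsilon$.

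Let $I$ be the intersection complex of $\cY$, shifted so that it equals $\Q$ on the smooth locus. By (H2), there is a morphism $\sigma_*\Q\to I$ which is the identity on a dense open set. Put $J=I[d](d/2)$, and let $\eta:\Q\to J$ be the image of $\varepsilon_1-\varepsilon_2$. Then $(J,\eta)$ is a generalized cycle of codimension $n$ on $X\times X\times\Gamma^2$.

\begin{proposition}\label{prop:eta}
The following hold.
\begin{enumerate}
\item For general $(a,b)$, we have $\alpha_1\eta=\alpha_2\eta$ in $H^*(X\times X,J_{a,b})$ for every $\alpha\in H^*(X)$.
\item For general $(a,b,y)$ and $\xi=aby$, the restriction of $\eta$ to $X\times\{(y,a,b)\}$ is a non-zero element of $H^d_{\rm prim}(X_\xi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $Y$ and $\widetilde Y$ be the fibers of $\cY$ and $\widetilde\cY$ over $(a,b)$. We regard $\eta$ as a class in the intersection cohomology $IH^d(Y)$.

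We begin with $\alpha=h$. Let $\Lambda$ be the tautological line bundle on the quadric $\{q_0=0\}$. By \eqref{eq:euler}, the class $\varepsilon(\Lambda^\perp/\Lambda)$ is killed by $c_1(\Lambda)$. Its pull-back to $X$ under $x\mapsto ax$ is therefore a multiple of $h^g$ killed by $h$. As $g+1\le n$, it is zero. The same holds with $b$ in place of $a$. On $\widetilde Y$, the vectors $ax$ and $by$ each span a line subbundle of $\ell_1^*\Pi$. Applying \eqref{eq:euler} to the two quotient line bundles, we obtain
$$(\ell_1^*c_1(\Pi)+h_1)\,\varepsilon_1=0=(\ell_1^*c_1(\Pi)+h_2)\,\varepsilon_1.$$
So $h_1-h_2$ kills $\varepsilon_1$. In the same way it kills $\varepsilon_2$, and hence it kills $\eta$.

Next, the ratios $a_i/b_i$ are distinct, so $ax$ and $bx$ are linearly independent for every $x\in X$. Thus $\ell_1$ and $\ell_2$ are regular near $Y\cap\Delta_X$, and they agree on $Y\cap\Delta_X$. Consequently $\eta$ restricts to zero on $\Delta_X$, and $[\Delta_X]\eta=0$.

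Choose a basis $\gamma^1,\dots,\gamma^g$ of $H^{g,g-1}$ with $\tau\int\gamma^k\bar\gamma^l=\delta_{kl}$, where $\tau=\pm\sqrt{-1}$. The K\"unneth decomposition of the diagonal is
$$[\Delta_X]=\frac14\sum_{j=0}^nh_1^jh_2^{n-j}-\tau\sum_k(\gamma^k_1\bar\gamma^k_2+\gamma^k_2\bar\gamma^k_1).$$
Put $\beta^k=\gamma_1^k-\gamma_2^k$. Because $n+1=2g$, this gives
$$[\Delta_X]\equiv\tau\sum_k\beta^k\bar\beta^k\pmod{h_1-h_2}.$$
Hence the intersection pairing on $IH^*(Y)$ satisfies $\sum_k(\beta^k\eta,\overline{\beta^k\eta})=0$. The classes $\beta^k\eta$ have the middle degree $2n-1$, and all have the same Hodge type. They are killed by $h_1$ and $h_2$, since $h\gamma^k=0$ and $h_1\eta=h_2\eta$. By (H3), they vanish, and so do their conjugates. This proves (1).

(2) For general $(a,b,y)$, the points $p=a^{-1}by$ and $p'=b^{-1}ay$ of the hyperplane $\xi^\perp$ do not lie on $X$. The variety $X_\xi$ is defined in $\xi^\perp$ by the forms $\langle ax,ax\rangle$ and $\langle bx,bx\rangle$, whose kernels are spanned by $p$ and $p'$ respectively. The restrictions of $\ell_1$ and $\ell_2$ to $X_\xi$ are the projections from $p$ and $p'$. Each is a finite map onto a smooth $d$-dimensional quadric in $OG$. On such a quadric, $\varepsilon$ is primitive by \eqref{eq:euler}. It is non-zero, because its square is, up to sign, the $d$-th power of the hyperplane class. So $\varepsilon_1$ and $\varepsilon_2$ give non-zero primitive classes on $X_\xi$.

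Let $\iota$ be the reflection of $\xi^\perp$ in $p$ with respect to $\langle bx,bx\rangle$. It preserves both forms. It fixes $\ell_1$ and induces a reflection of the target of $\ell_2$. Thus $\iota^*\varepsilon_1=\varepsilon_1$ and $\iota^*\varepsilon_2=-\varepsilon_2$ on $X_\xi$, which shows that $\varepsilon_1-\varepsilon_2\ne0$ there.
\end{proof}

\section{Moving the diagonal}\label{sec:moving}

\subsection{Iterated Radon transforms}

Put $T_r=\Gamma^{2r}$ and $B_r=\Gamma^n\times T_r$. We construct generalized cycles $(K_r,e_r)$ of codimension $n$ on $B_r\times X$. Let $K_0$ be the constant sheaf on the graph of $\mu$, and $e_0=1$.

Suppose that $(K_r,e_r)$ is given. Regard $K_r$ as a complex on $B_r\times\P$, and put
$$R_r=p_{2*}p_1^*K_r[d](d/2)=\Rad(K_r)[-2](d/2).$$
This is pure of weight $0$, so it is a sum of shifted simple Hodge modules. The largest constant submodule of a Hodge module is a Hodge submodule, being the image of an adjunction morphism for $B_r\times\P\to B_r$. Hence each simple summand is either constant or has no constant composition factor. Write
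$$R_r=R_r'\oplus R_r'',$$
where $R_r'$ collects the non-constant summands whose support dominates $\P$. By Proposition~\ref{prop:radon}, $R_r'[\dim B_r+2]$ is a Hodge module.

Let $U\subset\Gamma^2\times X$ be the \'etale locus of $\rho$. Define $K_{r+1}$ on $B_{r+1}\times X=B_r\times\Gamma^2\times X$ as the intermediate extension, with the same shift, of the pull-back of $R_r'$ to $B_r\times U$.

To define $e_{r+1}$, pull back $K_r$ and $J$ to $B_r\times X\times X\times\Gamma^2$, using the first copy of $X$ for $K_r$. Let $P_r$ be the direct image of $K_r\otimes J$ under the projection which forgets that copy. It has weight $\le0$, and $e_r\otimes\eta$ gives a morphism $\Q\to P_r$. By base change, $P_r$ agrees with $(\id\times\rho)^*R_r$ on $B_r\times U$. By Lemma~\ref{lem:extend}, the projection $R_r\to R'_r$ extends from there to a morphism $P_r\to K_{r+1}$. We let $e_{r+1}$ be the composite $\Q\to P_r\to K_{r+1}$.

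\begin{proposition}\label{prop:er}
For every $r\ge0$, the following hold.
\begin{enumerate}
\item For general $\theta\in T_r$, we have $(\mu^*\alpha)_1e_{r,\theta}=\alpha_2e_{r,\theta}$ in $H^*(\Gamma^n\times X,K_{r,\theta})$ for every $\alpha\in H^*(X)$.
\item For general $(\theta,y)\in T_r\times X$, the restriction of the class $e_r$ to $\Gamma^n\times\{(\theta,y)\}$ is non-zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Both are clear for $r=0$. Assume them for $r$. By Proposition~\ref{prop:eta}\,(1), the relation in (1) holds for $e_r\otimes\eta$, and hence for its image $e_{r+1}$.

For (2), fix a general $\theta\in T_r$. For general $x$, the restriction of $e_r$ to $\Gamma^n\times\{(\theta,x)\}$ is a non-zero Hodge class killed by the ample class $\mu^*h$. By (H3) and (H4), the degree $m$ of $\cl(K_r,e_r)$ on this fiber is non-zero. For general $\xi\in\P$, consider the map
$$H^d_{\rm prim}(X_\xi)\longrightarrow H^d(\Gamma^n\times X_\xi,K_{r,\theta})=H^0(\Gamma^n\times\{(\theta,\xi)\},R_r),\qquad v\mapsto ve_r.$$
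It is injective, because $\int S(ve_r,v'e_r)=m\int vv'$.

These maps form a morphism of local systems on a dense open subset of $\P$. The source is semisimple and has no invariants, by the global invariant cycle theorem and $H^d(X)=\Q h^{d/2}$. The summand of the target coming from $R_r''$ has trivial monodromy. Hence the image lies in the summand coming from $R_r'$. For $\xi=aby$, the restriction of $e_{r+1}$ to $\Gamma^n\times\{(\theta,a,b,y)\}$ is the image of $\eta|_{X_\xi}$ in this summand. It is non-zero for general $(a,b,y)$ by Proposition~\ref{prop:eta}\,(2). As these restrictions form a section of a constructible sheaf on $T_{r+1}\times X$, this proves (2).
\end{proof}

\subsection{Differential equations}

Put $u_i=1/(z-\lambda_i)$ and $E=\sum x_i\partial_i$. Consider the operator on $V$ given by
$$G(z)=-f(z)\sum_{i<j}u_iu_j(x_i\partial_j-x_j\partial_i)^2.$$
It is a polynomial in $z$ of degree at most $N-2=n+1$. It commutes with $E$ and $q_0$, and is invariant under the Fourier transform. Put
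$$W=\sum u_i=f'/f,\qquad A=\sum u_ix_i^2,\qquad H=\sum u_ix_i\partial_i.$$
Expanding the squares, we find
\begin{equation}\label{eq:G}
G/f=\sum_{i,j}u_iu_jx_ix_j\partial_i\partial_j+\sum_iu_i(W-u_i)x_i\partial_i-A\sum_iu_i\partial_i^2.
\end{equation}
Put $A'=\sum u_i^2x_i^2$. Since $\lambda_iu_i=zu_i-1$, the commutators of the three terms with $q_1$ are
\begin{gather*}
2(zA'-A)+4(zA-q_0)H,\qquad 2W(zA-q_0)-2(zA'-A),\\
-2A(zW-N)-4A(zH-E).
\end{gather*}
Their sum is
\begin{equation}\label{eq:comm}
[G/f,q_1]=4A(E+g+1)-q_0(4H+2W).
\end{equation}
At infinity we have $-G/f=C_0z^{-2}+C_1z^{-3}+\cdots$, where
\begin{equation}\label{eq:top}
\begin{aligned}
C_0&=q_0(x)q_0(\partial)-E(E+2g),\\
C_1&=q_0(x)q_1(\partial)+q_1(x)q_0(\partial)-2\Bigl(\sum\lambda_ix_i\partial_i\Bigr)(E+g-1)-\Bigl(\sum\lambda_i\Bigr)E.
\end{aligned}
\end{equation}

Let $i:\hX\to V\setminus0$ be the cone over $X$. We call a function, or a section of a $\cD$-module, on $V$ or $\hX$ {\it critical} if it is killed by $E+g-1$. A critical function vanishing on $\hX$ is locally of the form $q_0\psi_0+q_1\psi_1$, with $\psi_0,\psi_1$ homogeneous of degree $-g-1$. By \eqref{eq:comm}, its image under $G(z)$ vanishes on $\hX$. Hence $G(z)$ induces a differential operator $G_X(z)$ on $\cO_X(1-g)$. Locally, $G_X(z)$ is an operator on $\hX$, well defined modulo the left ideal generated by $E+g-1$. It therefore acts on critical sections of any $\cD_{\hX}$-module.

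This left ideal consists of the operators which kill all local holomorphic critical functions. So a differential identity for critical sections may be checked on such functions. Likewise, an identity for arbitrary sections may be checked on arbitrary holomorphic functions. The identities in the next three lemmas remain valid on a product with any smooth variety.

Let $\delta$ be the class of $1/(q_0q_1)$ in the local cohomology module $i_+\cO_{\hX}$. A section $\kappa$ of a $\cD_{\hX}$-module $\cM$ gives a section $\kappa\delta$ of $i_+\cM$, which is a generator if $\kappa$ is.

\begin{lemma}\label{lem:push}
If $\kappa$ is critical, then $\kappa\delta$ is killed by $q_0$, $q_1$ and $E+g+3$, and $G(z)(\kappa\delta)=(G_X(z)\kappa)\delta$.
\end{lemma}

\begin{proof}
Only the last assertion needs proof. Let $\psi$ be a local critical function on $V$. Then $\psi/q_1$ has degree $-g-1$, so \eqref{eq:comm} gives $G(\psi/q_1)\equiv(G\psi)/q_1$ modulo $q_0\cO[1/q_1]$. Since $G$ commutes with $q_0$, we get $G(\psi\delta)=(G\psi)\delta$.
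\end{proof}

Let $\hG=\{(z,a)\in\C\times V\mid a_i^2=z-\lambda_i\text{ for all }i\}$. This is an \'etale double cover of $\Gamma\setminus z^{-1}(\infty)$. The vector field $\nu=2a_1\cdots a_N\,\partial_z$ on $\hG$ is regular and nowhere zero, and
$$\nu^2=4f\partial_z^2+2f'\partial_z.$$
We write $z_j$ and $\nu_j$ for $z$ and $\nu$ on the $j$-th factor of $\hG^k$. For $k\le N-1$, define
$$m_k:\C^*\times\hG^k\to V\setminus0,\qquad(t,a^{(1)},\dots,a^{(k)})\mapsto twa^{(1)}\cdots a^{(k)}.$$
The following is the classical separation of variables (compare \cite{Sk,KKM}).

\begin{lemma}\label{lem:sep}
For any section $\psi$ of a $\cD_V$-module and $1\le j\le k\le N-1$, we have
$$\nu_j^2\,m_k^*\psi=m_k^*(G(z)\psi)\big|_{z=z_j}.$$
For $k=n$, the same holds for critical sections of $\cD_{\hX}$-modules, with $G_X$ in place of $G$.
\end{lemma}

\begin{proof}
We may assume that $\psi$ is a function and that $f(z_j)\ne0$. Evaluate the $u_i$ at $z=z_j$. Along $m_k$ we have $2\partial x_i/\partial z_j=u_ix_i$. So $2\partial_{z_j}$ acts as $H$, and $4\partial_{z_j}^2$ acts as
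$$\sum_{i,l}u_iu_lx_ix_l\partial_i\partial_l-\sum_iu_i^2x_i\partial_i.$$
Thus $\nu_j^2/f(z_j)$ acts as the first two terms of \eqref{eq:G}. The third term vanishes, since $m_k^*A=t^2\sum_iw_i^2\prod_{l\ne j}(z_l-\lambda_i)=0$ by \eqref{eq:residue}. The last assertion follows from the definition of $G_X$.
\end{proof}

Let $\hat\rho:\hG^2\times\hX\to V\setminus0$ be the map $(a,b,y)\mapsto aby$.

\begin{lemma}\label{lem:pull}
Let $\psi$ be a critical section of a $\cD_V$-module, killed by $q_0(\partial)$ and $q_1(\partial)$. Then $\kappa=\hat\rho^*\psi$ is critical. Over a dense open subset of $\hX$, it satisfies
$$G_X(z)\kappa=\hat\rho^*(G(z)\psi),\qquad\nu_j^2\kappa=G_X(z_j)\kappa\quad(j=1,2).$$
\end{lemma}

\begin{proof}
The section $\kappa$ is critical because $\hat\rho$ is linear in $y$. By \eqref{eq:top}, $C_0$ and $C_1$ act on $\psi$ as scalars, and they induce the same scalars on critical sections on $\hX$. Hence the two sides of the first identity differ by a polynomial in $z$ of degree at most $n-1$.

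Pull back by $m_n:\C^*\times\hG^n\to\hX$, on the open set where this map is \'etale and the $n$ coordinates $z$ are distinct. We have $\hat\rho\circ(\id\times m_n)=m_{n+2}$. By Lemma~\ref{lem:sep} for $k=n$ and $k=n+2$, the difference vanishes at each of these $n$ coordinates. So it is zero. The second identity follows from the first and Lemma~\ref{lem:sep} for the remaining two coordinates.
\end{proof}

\subsection{The characteristic variety}

We define three cyclic $\cD$-modules by listing generators of their left ideals. In each line, $1\le j\le k$.
$$
\begin{array}{lll}
\cA_k\text{ on }\hG^k\times V:&q_0(\partial),\ q_1(\partial),\ E+g-1,&\nu_j^2-G(z_j);\\[2pt]
\cB_k\text{ on }\hG^k\times V:&q_0(x),\ q_1(x),\ E+g+3,&\nu_j^2-G(z_j);\\[2pt]
\cC_k\text{ on }\hG^k\times\hX:&E+g-1,&\nu_j^2-G_X(z_j).
\end{array}
$$
The Fourier transform takes $E$ to $-E-N$, so $\mathbf F(\cB_k)=\cA_k$.

Put $k=n+2r$, so that $B_r=\Gamma^k$. Let $\cK_r$ be the pull-back to $\hG^k\times\hX$ of the $\cD$-module underlying $K_r$. Let $\cR_r$ be the pull-back to $\hG^k\times(V\setminus0)$ of the one underlying $R'_r$. Here shifts are ignored. Both modules are semisimple.

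\begin{proposition}\label{prop:equations}
For $r\ge1$, we have $\cK_r\prec\cC_{n+2r}$.
\end{proposition}

\begin{proof}
The following three statements give the result by induction. We restrict $\cA_k$ and $\cB_k$ to $V\setminus0$ when needed.

(i) {\it $\cR_0\prec\cA_n$.} Put $\phi=\langle m_n(1,\,\cdot\,),\xi\rangle$, a function on $\hG^n\times(V\setminus0)$. It defines a smooth hypersurface, and $\cR_0=\cO[1/\phi]/\cO$. As $g\ge2$, this module is generated by $\phi^{1-g}$. This section is critical. It is killed by $q_0(\partial)$ and $q_1(\partial)$, because $m_n$ takes values in $\hX$. On a function of $\langle x,\xi\rangle$, the operator $G(z)$ has the same effect in $x$ as in $\xi$. So Lemma~\ref{lem:sep} gives the remaining relations of $\cA_n$.

(ii) {\it If $\cR_r\prec\cA_k$, then $\cK_{r+1}\prec\cC_{k+2}$.} Over a dense open subset of $\hG^2\times\hX$, the map $\hat\rho$ is \'etale and $\cK_{r+1}=\hat\rho^*\cR_r\prec\hat\rho^*\cA_k$. After shrinking this subset, Lemma~\ref{lem:pull} shows that $\hat\rho^*\cA_k$ is a quotient of $\cC_{k+2}$. By construction, the support of every composition factor of $\cK_{r+1}$ dominates $\hG^2\times\hX$. Hence Lemma~\ref{lem:prec} applies.

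(iii) {\it If $\cK_r\prec\cC_k$, then $\cR_r\prec\cA_k$.} By Lemma~\ref{lem:push}, $i_+\cC_k$ is a quotient of $\cB_k$ on $\hG^k\times(V\setminus0)$. Let $\cE$ be the intermediate extension of $i_+\cK_r$ to $\hG^k\times V$. It is semisimple, with no factor supported on $\hG^k\times\{0\}$. So $\cE\prec\cB_k$ by Lemma~\ref{lem:prec}, and $\mathbf F(\cE)\prec\cA_k$. Proposition~\ref{prop:radon}, pulled back by the \'etale map $\hG^k\to\Gamma^k$, gives $\cR_r\prec\mathbf F(\cE)$.
\end{proof}

Fix $r\ge1$, and put $M=\Gamma^n\times\Gamma^n$ and $T=T_r$. Pull $K_r$ back by $\id\times\mu$ over the \'etale locus of $\mu$. Let $K$ be its intermediate extension to
$$B_r\times\Gamma^n=M\times T.$$
By Lemma~\ref{lem:extend}, the identity on that open set extends to a morphism $(\id\times\mu)^*K_r\to K$. Let $e$ be the image of $e_r$. Then $(K,e)$ is a generalized cycle of codimension $n$ on $M\times T$.

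Let $\Sigma\subset T=\Gamma^{2r}$ be the set of points whose $2r$ coordinates have at most $N-2$ distinct images in $\P^1$. It is closed, and $\dim\Sigma\le N-2$.

\begin{proposition}\label{prop:char}
Over $M\times(T\setminus\Sigma)$, every covector in $\Ch(K)$ whose $T$-component vanishes is zero.
\end{proposition}

\begin{proof}
We have $M\times T=\Gamma^{k+n}$. The complex $K$ is constructed from $\mu$, $\rho$ and the incidence relation alone. By Remark~\ref{rem:coordinate}, it therefore suffices to treat points none of whose coordinates lies over $z=\infty$.

Let $\cK$ be the pull-back to $\C^*\times\hG^{k+n}$ of the $\cD$-module underlying $K$. Let $\cL$ be the $\cD$-module on this variety with generators $\kappa,\kappa_0,\dots,\kappa_{N-2}$ and relations
\begin{equation}\label{eq:lame}
\nu_j^2\kappa=\sum_{l=0}^{N-2}z_j^l\,\kappa_l\qquad(1\le j\le k+n).
\end{equation}
Send $\kappa$ to the pull-back of the generator of $\cC_k$, and $\sum z^l\kappa_l$ to the pull-back of its image under $G_X(z)$. The relations \eqref{eq:lame} then hold for $j\le k$ by the definition of $\cC_k$, and for $j>k$ by Lemma~\ref{lem:sep}. So we obtain a morphism $\cL\to m_n^*\cC_k$, which is surjective where $m_n$ is \'etale. On that open set $\cK=m_n^*\cK_r$. By Proposition~\ref{prop:equations} and Lemma~\ref{lem:prec}, $\cK\prec\cL$ everywhere. Thus $\Ch(\cK)\subset\Ch(\cL)$.

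Near a point over $T\setminus\Sigma$, choose a set $\Theta$ of $N-1$ indices belonging to factors of $T$, such that the $z_i$ with $i\in\Theta$ are distinct. By Lagrange interpolation, \eqref{eq:lame} expresses each $\kappa_l$ in terms of the $\nu_i^2\kappa$ with $i\in\Theta$. So $\kappa$ generates $\cL$, and
$$\nu_j^2\kappa=\sum_{i\in\Theta}\Bigl(\prod_{l\in\Theta\setminus\{i\}}\frac{z_j-z_l}{z_i-z_l}\Bigr)\nu_i^2\kappa\qquad\text{for all }j.$$
Taking principal symbols, we see that a characteristic covector which vanishes on $\nu_i$ for all $i\in\Theta$ vanishes on every $\nu_j$.
\end{proof}

\section{Complete intersections and del Pezzo varieties}\label{sec:class}

\begin{theorem}\label{thm:main}
Every smooth complete intersection $X$ of two quadrics of dimension $n=2g-1$ has nef diagonal.
\end{theorem}

\begin{proof}
If $g=1$, then $X$ is an elliptic curve, and the diagonal moves by translation. Let $g\ge2$. Take the generalized cycle $(K,e)$ constructed above, with $r=2g$. Then
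$$\dim T=4g>n+(N-2)\ge n+\dim\Sigma.$$
We apply Theorem~\ref{thm:criterion} with $M_1=M_2=\Gamma^n$ and the ample class $\mu^*h$ on each factor. Condition (1) is Proposition~\ref{prop:char}. By Proposition~\ref{prop:er}, condition (3) holds, and for general $\theta$ we have
\begin{equation}\label{eq:balanced}
(\mu^*\alpha)_1e_\theta=(\mu^*\alpha)_2e_\theta\quad\text{for all }\alpha\in H^*(X).
\end{equation}
In particular, condition (2) holds. After a change of sign if necessary, we obtain a nef class $\zeta$ on $M$ with positive degree on $\Gamma^n\times\{y\}$.

Put $\zeta'=(\mu\times\mu)_*\zeta\in H^{2n}(X\times X)$. Since $\mu\times\mu$ is finite and flat, $\zeta'$ is nef, and its degree $m$ on the fibers of $\pr_2$ is positive. By \eqref{eq:balanced} and the projection formula, $\alpha_1\zeta'=\alpha_2\zeta'$ for all $\alpha$. Hence
$$\pr_{2*}(\alpha_1\zeta')=\pr_{2*}(\alpha_2\zeta')=m\alpha.$$
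So $\zeta'$ acts on $H^*(X)$ as multiplication by $m$. This means that $\zeta'=m[\Delta_X]$, and therefore $\Delta_X$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
In both parts, the ``only if'' direction is \cite[Theorem~1.1]{SW}. Conversely, odd-dimensional intersections of two quadrics are covered by Theorem~\ref{thm:main}. The three-dimensional linear section of $G(2,\C^5)$ has the Betti numbers of $\P^3$. Its diagonal therefore has class $\frac15\sum_{j=0}^3h_1^jh_2^{3-j}$, which is nef. The other varieties in the lists are homogeneous.
\end{proof}

\begin{corollary}\label{cor:trace}
Let $X$ be a smooth intersection of two quadrics of odd dimension $n$, and $Z$ an effective $n$-cycle on $X\times X$. Then
$$\bigl|\operatorname{tr}(Z_*\mid H^n(X))\bigr|\le\sum_{j=0}^n\operatorname{tr}(Z_*\mid H^{2j}(X))=\frac14\sum_{j=0}^n\deg(Z\cdot h_1^jh_2^{n-j}).$$
Equality holds for $Z=\Delta_X$.
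\end{corollary}

\begin{proof}
Let $\iota$ be the involution of $X$ which changes the sign of one coordinate. The quotient is a smooth quadric. So $\iota$ acts as $-1$ on $H^n(X)$, and it acts trivially on the even cohomology. Now apply Theorem~\ref{thm:main} and the Lefschetz trace formula to $Z$ and to $(\id\times\iota)_*Z$. For $Z=\Delta_X$, both sides equal $n+1$.
\end{proof}

\end{document}
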